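\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\begin{document}
\title{The Courant Tensor and Normal, Generalized, Almost Contact Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{*}\footnotetext[1]{{\it Mathematics Subject
Classification: 53C15, 53D17, 53D18}.}}
\begin{center}\begin{minipage}{12cm}
A{\footnotesize BSTRACT. Vaisman proved that a normal, generalized, almost
contact structure of codimension $h$ amounts to a foliation parallelized by
$h$ commuting vector fields, a transversal, generalized complex structure and
a normal bundle with certain invariance properties. We give a short proof,
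which consists in evaluating one skew-symmetric $3$-form on three kinds of
arguments. As a consequence, we get the tensorial normality criterion
without its original restriction on eigenvalues. The same $3$-form also
yields the prolongation theorem for stable Dirac structures in a few lines.}
\end{minipage}\end{center}\vspace{5mm}

\section{Brackets and the Courant tensor}
We work in the smooth category. An almost contact structure of a manifold $M$
is normal if an associated almost complex structure of $M\times\R$ is
integrable. In \cite{V}, Vaisman carried this notion over to generalized
complex structures of $M\times\R^h$. He proved that a normal structure
projects to a generalized complex structure of a space of leaves, and that it
can be recovered from this projection, the parallelized foliation and a
suitable normal bundle \cite[Theorems 3.2, 3.3]{V}. A classical model is
Morimoto's result on circle bundles \cite{Mo}. The proof in \cite{V} splits
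the four tensor equations of generalized complex geometry on $M\times\R^h$
into eleven conditions on $M$, which are then compared, in both directions,
with the geometric data.

The purpose of this note is to prove that theorem (Theorem \ref{main} below)
without any of those equations. The only tool is Lemma \ref{test}. We also
reprove the two remaining theorems of \cite{V}, one of them in a stronger
form (Theorems \ref{prol} and \ref{tens}).

The closest later work is the following. For $h=1$, normality was expressed
by the Courant-Nijenhuis torsion on $TM\oplus T^*M$, and by the involutivity
of eigenbundles, in \cite{V2} and by Aldi and Grandini \cite{AG}; see
\cite{AG2} for generalized F-structures. Our formula (\ref{eigen}) occurs in
these papers for $h=1$, and so does the invariance found in Step 1 below. The
$(1,1)$-condition of Step 2 was found, for $h=1$, by Poon and Wade \cite{PW},
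who used the same $3$-form. Step 3 is an elementary case of Courant reduction
\cite{BCG}, a theory which Pal \cite{P} applied to the leaf space of a
generalized contact manifold. What we add is the observation that, for any
$h$, the components of the $3$-form give the conditions of Vaisman's theorem
directly. No Nijenhuis torsion, intermediate normality criterion or reduction
theory is needed.

We write $\Gamma$ for cross sections, $L$ for the Lie derivative, $i(X)$ for
the interior product and an index $c$ for complexification. The bundle
$T^{big}M=TM\oplus T^*M$ has the projection $\rho$ onto $TM$ and the metric
and bracket
\begin{equation}\label{br}\begin{array}{l}
g(X+\alpha,Y+\beta)=\alpha(Y)+\beta(X),\vspace{2mm}\\
{}[X+\alpha,Y+\beta]=[X,Y]+L_X\beta-i(Y)d\alpha .
\end{array}\end{equation}
This is the Dorfman bracket; on orthogonal sections it coincides with the
Courant bracket. If the first argument is a vector field or a $1$-form, it
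reduces to
\begin{equation}\label{pure}
[X,B]=L_XB,\qquad[\alpha,B]=-i(\rho B)d\alpha\qquad(B\in\Gamma T^{big}M).
\end{equation}
A maximal isotropic subbundle $D$ of $T^{big}M$ or $T^{big}_cM$ is {\it
integrable}, or {\it Dirac}, if $\Gamma D$ is closed under the bracket. Put
$$\tau(A,B,C)=g([A,B],C).$$

\begin{lemma}\label{test} {\rm(Courant \cite{C})} The restriction of $\tau$
to a maximal isotropic subbundle $D$ is a totally skew-symmetric tensor, and
it vanishes iff $D$ is integrable.
\end{lemma}
\begin{proof} The bracket (\ref{br}) satisfies
$$[A,B]+[B,A]=d(g(A,B)),\qquad
\tau(A,B,C)+\tau(A,C,B)=(\rho A)(g(B,C)).$$
Both right hand sides vanish on $\Gamma D$, so $\tau$ is totally
skew-symmetric there. Being $C^\infty(M)$-linear in $C$, it is a tensor. The
last assertion holds because $D^\perp=D$.
\end{proof}

Thus, integrability may be tested on any family of sections that spans $D$,
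and the members of each triple may be taken in any order. We shall put a
vector field or a $1$-form first whenever possible, so that (\ref{pure})
applies.

\section{Stable Dirac structures}
Let $t^a$ be the coordinates of $\R^h$ and $\partial_a=\partial/\partial t^a$.
Identify the sections $(X,u)\oplus(\alpha,v)$ of
$(TM\times\R^h)\oplus(T^*M\times\R^h)$ with the $t$-independent sections
$X+\sum u^a\partial_a+\alpha+\sum v_adt^a$ of $T^{big}(M\times\R^h)$. An
(untwisted) {\it stable Dirac structure of index $h$} is a maximal isotropic
subbundle $D$ whose sections are closed under the resulting bracket. Lemma
\ref{test} applies to it verbatim. A vector field $V$ of $M$ is an {\it
infinitesimal automorphism} of $D$ if $L_V(\Gamma D)\subseteq\Gamma D$. The
following result illustrates the method; Section 3 does not depend on it.

\begin{theorem}\label{prol} {\rm\cite[Theorem 2.1]{V}} If $V_1,\dots,V_k$ are
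commuting infinitesimal automorphisms of a stable Dirac structure $D$ of index
$h$, then
$$\hat D=\{(X-w\cdot V,u,\alpha(V))\oplus(\alpha,v,w)\,/\,
(X,u)\oplus(\alpha,v)\in D,\ w\in\R^k\}$$
is a stable Dirac structure of index $h+k$. Here $w\cdot V=\sum w^pV_p$ and
$\alpha(V)=(\alpha(V_p))\in\R^k$.
\end{theorem}
\begin{proof} With coordinates $s^p$ on $\R^k$, the bundle $\hat D$ is spanned
by
$$\hat A=A+\sum_pg(A,V_p)\frac{\partial}{\partial s^p}\quad(A\in\Gamma D),
\qquad W_p=ds^p-V_p.$$
These sections are pairwise orthogonal and $rank\,\hat D=rank\,D+k$, so
$\hat D$ is maximal isotropic. By (\ref{pure}), $[W_p,\cdot]=-L_{V_p}$. Since
the $V_p$ commute, $L_{V_p}W_q=0$ and
$L_{V_p}\hat A=\widehat{L_{V_p}A}\in\Gamma\hat D$. Hence $\tau$ vanishes on
the triples that contain some $W_p$. Finally, $[\hat A,\hat B]-[A,B]$ and
$\hat C-C$ are combinations of the $\partial/\partial s^p$, while no $ds^p$
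occurs in $[A,B]$ or $C$. Therefore,
$\tau(\hat A,\hat B,\hat C)=\tau(A,B,C)=0$.
\end{proof}

\section{Normal, generalized, almost contact structures}
For $F\in End(TM)$, a bivector field $P$ and a $2$-form $\theta$, put
$\sharp_P\alpha=i(\alpha)P$, $\flat_\theta X=i(X)\theta$ and
\begin{equation}\label{Phi}
\Phi(X+\alpha)=(FX+\sharp_P\alpha)+(\flat_\theta X-\alpha\circ F).
\end{equation}
This is the general $g$-skew-symmetric endomorphism of $T^{big}M$. If
$\Phi^2=-Id$, it is a {\it generalized, almost complex structure}. Its
$\sqrt{-1}$-eigenbundle is then maximal isotropic, and $\Phi$ is {\it
generalized complex} if this bundle is integrable \cite{G}.

Following \cite{V}, a {\it generalized, almost contact structure of
codimension $h$} consists of such tensors $P,\theta,F$, together with vector
fields $Z_a$ and $1$-forms $\xi^a$ $(a=1,\dots,h)$, subject to
\begin{equation}\label{alg}\begin{array}{c}
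P(\alpha\circ F,\beta)=P(\alpha,\beta\circ F),\quad
\theta(FX,Y)=\theta(X,FY),\vspace{2mm}\\
FZ_a=0,\quad i(Z_a)\theta=0,\quad\xi^a\circ F=0,\quad i(\xi^a)P=0,
\vspace{2mm}\\
\xi^a(Z_b)=\delta^a_b,\quad
F^2+\sharp_P\circ\flat_\theta=-Id+\sum_a\xi^a\otimes Z_a.
\end{array}\end{equation}
Put
$$T\Z=span\{Z_a\},\qquad\nu=\bigcap_a ker\,\xi^a,\qquad
H=\nu\oplus ann\,T\Z=\{Z_a,\xi^a\}^\perp .$$
Conditions (\ref{alg}) say exactly that $\xi^a(Z_b)=\delta^a_b$, that
$\Phi Z_a=\Phi\xi^a=0$, and that $\Phi$ restricts to a complex structure of
the bundle $H$. In particular, $F$ and $\sharp_P$ take values in $\nu$. We
denote by $E$ the $\sqrt{-1}$-eigenbundle of $\Phi$. It is maximal isotropic
in $H_c=E\oplus\bar E$.

The structure is {\it normal} if the generalized, almost complex structure $J$
of $M\times\R^h$ defined by the tensors $F$, $P+\sum Z_a\wedge\partial_a$,
$\theta+\sum\xi^a\wedge dt^a$ is integrable. We have $J=\Phi$ on $H$ and
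$$JZ_a=dt^a,\quad Jdt^a=-Z_a,\quad J\xi^a=\partial_a,\quad
J\partial_a=-\xi^a,$$
so the $\sqrt{-1}$-eigenbundle of $J$ is
\begin{equation}\label{eigen}
D=E\oplus span\{Z_a-\sqrt{-1}\,dt^a,\ \xi^a-\sqrt{-1}\,\partial_a\}.
\end{equation}

Next, let $\Z$ be a foliation with a normal bundle $\nu$, i.e.,
$TM=\nu\oplus T\Z$, and let $q:U\to N$ be the projection of a foliated chart
onto its space of plaques. A section $s=Y+\beta$ of $T^{big}N$ has the {\it
lift} $s^\nu=Y^\nu+q^*\beta$, where $Y^\nu\in\Gamma\nu$ projects to $Y$.
Lifting is an isometry of $T^{big}_{q(x)}N$ onto
$H_x=(\nu\oplus ann\,T\Z)_x$. A {\it transversal, generalized complex
structure} is a family of generalized complex structures on the manifolds $N$
that agree under the transition maps. Equivalently, their lifts form a single
endomorphism of $H$. Extended by zero on $H^\perp$, this endomorphism defines,
by (\ref{Phi}), the {\it associated tensors} $(F,P,\theta)$. The {\it
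Ehresmann curvature} of $\nu$ is $R_\nu(X,Y)=-pr_{T\Z}[X,Y]$, for
$X,Y\in\Gamma\nu$.

\begin{theorem}\label{main} {\rm\cite[Theorems 3.2, 3.3]{V}} The normal,
generalized, almost contact structures $(P,\theta,F,Z_a,\xi^a)$ of codimension
$h$ are in bijective correspondence with the triples that consist of

{\rm1)} a foliation $\Z$ parallelized by commuting vector fields
$Z_1,\dots,Z_h$;

{\rm2)} a $\Z$-transversal, generalized complex structure;

{\rm3)} a normal bundle $\nu$ of $\Z$ such that, if $(F,P,\theta)$ are the
tensors associated with {\rm2)}, then, for all $X,Y\in\Gamma\nu$ and all
$1$-forms $\alpha$,
\begin{equation}\label{geo}
[Z_a,X]\in\Gamma\nu,\qquad[\sharp_P\alpha,X]\in\Gamma\nu,\qquad
R_\nu(FX,FY)=R_\nu(X,Y).
\end{equation}
In particular, a normal structure projects to a generalized complex structure
of the (local) space of leaves of $\Z$.
\end{theorem}

In the terminology of \cite{V}, conditions (\ref{geo}) are the invariance of
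$\nu$ by the linear holonomy, its invariance by $im\,\sharp_P$, and the
$F$-invariance of its curvature.

\begin{proof} Consider any generalized, almost contact structure. We apply
Lemma \ref{test} to the generators (\ref{eigen}) of $D$, taking the sections
of $E$ independent of $t$. By (\ref{br}), the constant terms $dt^a,\partial_a$
contribute nothing to the brackets of these generators. Thus the brackets are
sections of $T^{big}_cM$, and they are orthogonal to $dt^a,\partial_a$. It
follows that $\tau$ is totally skew-symmetric on the family
$$\mathcal S=\{Z_a\}\cup\{\xi^a\}\cup\Gamma E$$
of sections over $M$, and that {\it the structure is normal iff $\tau$
vanishes on all the triples from $\mathcal S$}. There are three kinds of
triples.

\medskip\noindent{\it Step 1: triples that contain some $Z_a$.} By
(\ref{pure}), $\tau(Z_a,B,C)=g(L_{Z_a}B,C)$. The orthogonal bundle of
$\mathcal S$ is $E$. Hence $\tau$ vanishes on these triples iff
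$L_{Z_a}B\in\Gamma E$ for all $B\in\mathcal S$. For $B=Z_b,\xi^b$ this means
$L_{Z_a}B=0$, since $E$ has no nonzero real vector. For $B\in\Gamma E$ it
means that $L_{Z_a}$ preserves $\Gamma E$, hence also $\Gamma\bar E$. Since
$E$, $\bar E$ and $span\{Z_b,\xi^b\}$ are the eigenbundles of $\Phi$, we
obtain the conditions
\begin{equation}\label{I}
[Z_a,Z_b]=0,\qquad L_{Z_a}\xi^b=0,\qquad L_{Z_a}\Phi=0.
\end{equation}
The first of them is 1). Given it, the second is the first condition
(\ref{geo}), because $(L_{Z_a}\xi^b)(X)=-\xi^b([Z_a,X])$ for $X\in\Gamma\nu$.

\medskip\noindent{\it Step 2: triples that contain some $\xi^a$ and no $Z_b$.}
By (\ref{pure}), $\tau(\xi^a,B,C)=-\omega^a(B,C)$, where
$\omega^a(B,C)=d\xi^a(\rho B,\rho C)$. This is zero if $B$ or $C$ is a
$1$-form. So the requirement is that the real form $\omega^a$ vanish on $E$,
that is, $\omega^a(\Phi B,\Phi C)=\omega^a(B,C)$ on $H$. We claim that this is
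equivalent to
\begin{equation}\label{II}
d\xi^a(\sharp_P\alpha,X)=0,\qquad d\xi^a(FX,FY)=d\xi^a(X,Y)\qquad
(X,Y\in\nu).
\end{equation}
Here we may take $\alpha\in ann\,T\Z$, since $\sharp_P\xi^b=0$. The
$\Phi$-invariance of $\omega^a$ gives the second equality for $B=X$, $C=Y$,
and it gives the first because
$$d\xi^a(\sharp_P\alpha,X)=\omega^a(\Phi\alpha,X)=-\omega^a(\alpha,\Phi X)=0.$$
The converse is clear from $\rho\Phi(X+\alpha)=FX+\sharp_P\alpha$. Since
$d\xi^a(X,Y)=-\xi^a([X,Y])$ on $\Gamma\nu$, conditions (\ref{II}) are the last
two conditions (\ref{geo}).

\medskip\noindent{\it Step 3: triples from $\Gamma E$.} Assume the first two
conditions (\ref{I}) and take $q:U\to N$ as above. The field $[Z_a,Y^\nu]$
projects to zero and belongs to $\nu$, so it vanishes. Thus
$L_{Z_a}s^\nu=0$ for every lift. Therefore, $L_{Z_a}\Phi=0$ holds for all $a$
iff the matrix of $\Phi|_H$ in a lifted frame is constant along the plaques,
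that is, iff $\Phi|_H$ is the lift of a generalized, almost complex structure
$\Phi_N$ of $N$. In that case, $E$ is spanned by lifts of sections of the
$\sqrt{-1}$-eigenbundle of $\Phi_N$. By (\ref{br}),
$[s_1^\nu,s_2^\nu]-[s_1,s_2]^\nu$ is a vector field tangent to $\Z$, hence it
is orthogonal to $H$, and
$$\tau(s_1^\nu,s_2^\nu,s_3^\nu)=\tau(s_1,s_2,s_3)\circ q.$$
So $\tau$ vanishes on $E$ iff every $\Phi_N$ is integrable. This is 2).

\medskip We have shown that a structure is normal iff its data
$(Z_a,\Phi|_H,\nu)$ form a triple 1), 2), 3). Conversely, any such triple comes
from exactly one generalized, almost contact structure: $\xi^a$ is determined
by $\xi^a|_\nu=0$, $\xi^a(Z_b)=\delta^a_b$, and $\Phi$ is the lift of 2),
extended by zero.
\end{proof}

Now we derive the tensorial form of normality. Put
$\theta_F(X,Y)=\theta(FX,Y)$, denote by
$\mathcal N_F(X,Y)=[FX,FY]-F[FX,Y]-F[X,FY]+F^2[X,Y]$ the Nijenhuis tensor, and
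consider the tensor fields
\begin{align*}
S_1(\alpha,\beta,\gamma)&=[P,P](\alpha,\beta,\gamma)\\
&=2\gamma\big(\sharp_P(L_{\sharp_P\alpha}\beta-i(\sharp_P\beta)d\alpha)
-[\sharp_P\alpha,\sharp_P\beta]\big),\\
S_2(\alpha,X)&=\sharp_P(L_X(\alpha\circ F)-L_{FX}\alpha)
-(L_{\sharp_P\alpha}F)X,\\
S_3(X,Y)&=\mathcal N_F(X,Y)-\sharp_P(i(Y)i(X)d\theta)
+\textstyle\sum_ad\xi^a(X,Y)Z_a,\\
S_4(X,Y,W)&=d\theta_F(X,Y,W)-\textstyle\sum_{Cycl(X,Y,W)}d\theta(FX,Y,W).
\end{align*}
Like \cite{V}, we take as known the case $h=0$: {\it a generalized, almost
complex structure {\rm(\ref{Phi})} is integrable iff $S_1,\dots,S_4$ vanish}
(Crainic \cite{Cr}). This fact was not used in Theorem \ref{main}.

\begin{theorem}\label{tens} A generalized, almost contact structure of
codimension $h$ is normal iff $S_1,\dots,S_4$ vanish and, for all $a,b,\alpha$,
\begin{equation}\label{Lie}
[Z_a,Z_b]=0,\quad L_{Z_a}P=0,\quad L_{Z_a}\theta=0,\quad
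L_{\sharp_P\alpha}\xi^a=0.
\end{equation}
\end{theorem}
\begin{proof} We use three identities. From (\ref{alg}),
\begin{equation}\label{id1}
\xi^a(S_3(X,Y))=d\xi^a(X,Y)-d\xi^a(FX,FY).
\end{equation}
If $L_{Z_a}\theta=0$ and $L_{Z_a}\xi^b=0$, that is, $i(Z_a)d\theta=0$ and
$i(Z_a)d\xi^b=0$, then, with $K_a=L_{Z_a}F$,
\begin{equation}\label{id2}
S_3(Z_a,X)=-FK_aX,\qquad
S_4(Z_a,X,Y)=(L_{Z_a}\theta_F)(X,Y)=\theta(K_aX,Y).
\end{equation}

Assume the conditions of the theorem. By (\ref{id1}), $d\xi^b$ is
$F$-invariant, whence $L_{Z_a}\xi^b=i(Z_a)d\xi^b=0$. Together with
$i(\sharp_P\alpha)d\xi^b=L_{\sharp_P\alpha}\xi^b=0$, the $F$-invariance gives
(\ref{II}). The Lie derivative of $\xi^b\circ F=0$ shows that
$K_aX\in\nu\subseteq H$, and (\ref{id2}) says that $\Phi(K_aX)=0$. But $\Phi$
is invertible on $H$, so $K_a=0$. Thus (\ref{I}) and (\ref{II}) hold.

Normality also implies (\ref{I}) and (\ref{II}). So we may assume these two
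conditions throughout. They give $i(Z_a)d\xi^b=0$, so that (\ref{II}) holds for
all $X,Y\in TM$, and (\ref{Lie}) follows. By Step 3, it remains to prove that
the $S_j$ vanish iff the structures $\Phi_N$ are integrable.

On lifted arguments, $S_j$ projects to the corresponding tensor of $\Phi_N$,
by the naturality of brackets, Lie derivatives and $d$. In view of the case
$h=0$, we only have to check that the components that involve some $Z_a$ or
$\xi^a$ are zero. For $S_3,S_4$ this is (\ref{id1}) and (\ref{id2}). For a
lifted $1$-form $\alpha$, both $\alpha\circ F$ and $\sharp_P\alpha$ are
$Z_a$-invariant, so $S_2(\alpha,Z_a)=0$. The other components are
$$S_1(\alpha,\beta,\xi^a)=2d\xi^a(\sharp_P\alpha,\sharp_P\beta),\qquad
S_2(\xi^a,X)=-\sharp_P(i(FX)d\xi^a),$$
$$\xi^a(S_2(\alpha,X))=d\xi^a(\sharp_P\alpha,FX),$$
and they vanish by (\ref{II}).
\end{proof}

\begin{rem}{\rm In \cite[Theorem 3.1]{V}, and again in \cite{V2}, this
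criterion is stated under the hypothesis that $\sharp_P\circ\flat_\theta$
nowhere has the eigenvalue $-1$. That hypothesis excludes, for instance, the
structures with $F=0$ and $dim\,M>h$, among them the cosymplectic ones. It
disappears because we invert $\Phi$ on $H$, rather than $F$ on $\nu$.}\end{rem}

\begin{example}{\rm Let $M$ be a principal torus bundle over a manifold $N$
with a generalized, almost complex structure. Let $Z_a$ be the fundamental
vector fields and $\xi^a$ the components of a connection form, and lift the
structure of $N$ to the horizontal bundle. Conditions (\ref{I}) hold by
construction. Hence the resulting generalized, almost contact structure is
normal iff the structure of $N$ is integrable and the curvature forms $d\xi^a$
satisfy (\ref{II}). The sufficiency is the last example of \cite{V}.}
\end{example}

\end{document}
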